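\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eop}{\hfill\rule{2mm}{2mm}\par\medbreak}

\begin{document}
\title{Nonlinear Shell Models of Turbulence and Linear Advection Models
in the Inviscid Limit: a Rigorous Jump of the Scaling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sabra shell model can be joined to a linear advection model by a coupling
parameter $\lambda$. Benzi, Levant, Procaccia and Titi proved that at fixed
viscosity the solutions are continuous in $\lambda$. They concluded that scaling
exponents shared by the two fields for $\lambda\ne0$ remain shared at $\lambda=0$.
We show that this conclusion fails in the inviscid limit, even at the standard
parameters. For generic constant forces on the first two shells and all small
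viscosities we construct stationary solutions, continuous in $\lambda$, and
determine their scaling throughout the inertial range. At the standard parameters
both fields have the exponents $p/6$ for small $\lambda\neq0$, while at $\lambda=0$
the nonlinear field has the exponents $2p/3$. We find the exact range of norms in
which its continuity in $\lambda$ is uniform in the viscosity. We also show that,
for nondegenerate inviscid limits of stationary solutions, the two models share
their exponents exactly when the energy flux is nonzero.
\end{abstract}
\maketitle

\section{Introduction}

Shell models \cite{bif03} are simple enough that claims about turbulent scaling
can be tested in them by proof. This paper tests the claim that the exponents of a
nonlinear model can be read off from a linear one. We work with the Sabra model
\cite{sabra},
\begin{equation}\label{sabra}
\Big(\frac{d}{dt}+\nu k_n^2\Big)u_n=i\big[k_{n+1}u_{n+1}^*u_{n+2}
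-\delta k_nu_{n-1}^*u_{n+1}+(1-\delta)k_{n-1}u_{n-1}u_{n-2}\big]+f_n .
\end{equation}
Here $n\ge0$, $k_n=k_0\mu^n$ with $\mu>1$, and variables with a negative index
vanish. We take $0<\delta<2$, $\delta\ne1$, and put
\[
\rho=\delta-1,\qquad \alpha=-\log_\mu|\rho|>0 .
\]
The nonlinear term conserves the energy $\sum|u_n|^2$ and the second invariant
$\sum\rho^{-n}|u_n|^2$. The standard parameters are $\mu=2$, $\delta=1/2$, for
which $\alpha=1$ and the second invariant plays the role of helicity.

Angheluta, Benzi, Biferale, Procaccia and Toschi \cite{ABBPT} introduced the
advection term
\begin{align}
\Phi_n(u,w)={}&k_{n+1}\big[(1+\delta)u_{n+2}w_{n+1}^*+(2-\delta)u_{n+1}^*w_{n+2}\big]
+k_n\big[(1-2\delta)u_{n-1}^*w_{n+1}-(1+\delta)u_{n+1}w_{n-1}^*\big]\nonumber\\
&+k_{n-1}\big[(2-\delta)u_{n-1}w_{n-2}+(1-2\delta)u_{n-2}w_{n-1}\big]\label{Phi}
\end{align}
and, for real $\lambda$, the coupled system
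\begin{equation}\label{system}
\frac{du_n}{dt}+\nu k_n^2u_n=\frac i3\Phi_n(q,u)+f_n,\qquad
\frac{dw_n}{dt}+\nu k_n^2w_n=\frac i3\Phi_n(q,w)+\tilde f_n,\qquad q=u+\lambda w .
\end{equation}
The field $q$ solves (\ref{sabra}) with the force $g=f+\lambda\tilde f$. At
$\lambda=0$ the field $u$ solves (\ref{sabra}) and $w$ is passively advected by it.

To remove oscillations of period two and three in $n$, we form the structure
functions from short windows of shells:
\begin{equation}\label{SF}
[u]_n=\max_{0\le j\le3}|u_{n+j}|,\qquad
\langle[u]_n^p\rangle\sim k_n^{-\zeta_p},\qquad
\langle[w]_n^p\rangle\sim k_n^{-\xi_p}\qquad(p>0).
\end{equation}
If a single-shell moment $\langle|u_n|^p\rangle$ obeys a power law, then
(\ref{SF}) has the same exponent. The exponents refer to the inertial range as
$\nu\to0$, as in \cite{BFT,BF}.

The proposal of \cite{ABBPT} is that $\zeta_p=\xi_p$ at $\lambda=0$. The argument
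has two steps. For $\lambda\neq0$ the exchange $u\leftrightarrow\lambda w$ suggests
that the exponents agree. One then assumes that they do not jump as $\lambda\to0$.

Benzi, Levant, Procaccia and Titi \cite{BLPT} addressed the second step. They proved
continuity of the solutions in $\lambda$ on finite time intervals, and inferred that
equality of the exponents for $\lambda\ne0$ implies equality at $\lambda=0$. They
also reported simulations at $\delta=1.25$ with different exponents at $\lambda=0$.
They regarded this as a case in which equality already fails for small
$\lambda\ne0$, because of a crossover. Bessaih, Flandoli and Titi \cite{BFT} extended
the continuity theorem to white noise and proved upper semicontinuity of the random
attractors. Bessaih and Ferrario \cite{BF} proved convergence of the invariant
measures for the corresponding two-dimensional Navier--Stokes system. All these
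theorems keep $\nu$ fixed, so they do not decide whether the exponents are
continuous.

The aim of this paper is to show that they need not be. We construct stationary
solutions of (\ref{system}) with two-sided power-law bounds that are uniform in
$\nu$. Their exponents agree for all small $\lambda\ne0$, and $\zeta_p$ jumps by
$p\alpha/2$ at $\lambda=0$. This occurs for $0<\delta<1$, where equality was
expected, as well as for $1<\delta<2$. The two forces may be independent
realizations of one random force, and the averaging time may be infinite.

The counterexample has a definite scope. The forces are constant in time, the
stationary state varies with $\lambda$, and the energy flux of $q$ vanishes in the
limit. We do not claim that these states are stable, and we do not compute the
exponents of the chaotic regime.

Section \ref{setting} fixes the notation. Section \ref{main} states and proves the
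main theorem. Section \ref{when} shows that a nonzero energy flux restores the
equality of the exponents for stationary solutions.

\section{Functional Setting and Previous Results}\label{setting}

\subsection{Functional Setting}

For real $s$ let $V_s$ be the space of complex sequences with
$|u|_s^2=\sum k_n^{2s}|u_n|^2<\infty$. Put $H=V_0$, $V=V_1$ and
$(u,w)=\sum u_nw_n^*$. The map $\Phi$ is bilinear over the reals, and (\ref{Phi})
gives
\begin{equation}\label{basic}
|\Phi(q,w)|_s\le C_s|q|_{s+1}|w|_0,\qquad \im(\Phi(q,w),w)=0\quad(q\in V,\ w\in H).
\end{equation}
Unless stated otherwise, constants are independent of $\nu$ and $n$, and
$X\asymp Y$ means $C^{-1}Y\le X\le CY$. The letter $\gamma$ denotes a constant in
$(0,1)$, which may be increased finitely many times. We use the exponents
\begin{equation}\label{h}
h=\frac{1+\alpha}{3},\qquad h'=\frac{1-h}{2}=\frac{2-\alpha}{6},\qquad
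h-h'=\frac\alpha2 .
\end{equation}

\subsection{Summary of Previous Results}

We recall the continuity theorem for comparison. It is not used in our proofs.

{\bf Theorem (Ref.~\cite{BLPT})}. Fix $\nu>0$, $T<\infty$, initial data in $H$ and
forces in $L^\infty([0,T],H)$. As $\lambda\to0$, the solution of (\ref{system})
converges in $H$, uniformly on $[0,T]$, to the solution with $\lambda=0$. If
finitely many shells are forced, the convergence holds in every $V_s$ after an
initial transient.

Our construction draws on the study of static solutions of the closely related GOY
model. The inviscid, unforced equations have a Kolmogorov solution $k_n^{-1/3}$ and
a fluxless solution $k_n^{-h}$, each up to a factor of period three. These solutions,
and the use of triple products to find them, are due to Biferale {\it et al.}\
\cite{BLLP} and Kadanoff {\it et al.}\ \cite{KLWB}. Sch\"orghofer, Kadanoff and
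Lohse \cite{SKL} studied viscous static solutions by asymptotics and numerics.
Kockelkoren, Okkels and Jensen \cite{KOJ} computed the fixed point of an advected
scalar. The relation $2h'+h=1$ is the Obukhov--Corrsin flux balance.

What we must supply is a proof that the fluxless cascade is realized at every small
viscosity under a prescribed force, together with uniform bounds for the field that
it advects.

\subsection{The Stationary Equations}

From now on the forces are constant in time and vanish for $n\ge2$. For a stationary
solution put
\begin{gather*}
\Delta_n=-ik_{n+1}q_n^*q_{n+1}^*q_{n+2},\qquad D_n=\nu k_n^2|q_n|^2,\qquad
F_n=q_n^*\tilde f_n,\\
a=\frac{1+\delta}3,\qquad b=\frac{2-\delta}3,\qquad c=\frac{1-2\delta}3 .
\end{gather*}
Multiplying the equation for $q_n$ by $q_n^*$ gives
\begin{equation}\label{Delta}
D_n-q_n^*g_n=-\Delta_n+\delta\Delta_{n-1}-\rho\Delta_{n-2}^* .
\end{equation}
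Where the $q_n$ do not vanish, write $w_n=q_ny_n$. The same multiplication turns the
equation for $w_n$ into
\begin{equation}\label{y}
D_ny_n-F_n=-\Delta_n(ay_{n+1}^*+by_{n+2})+\Delta_{n-1}(ay_{n-1}^*-cy_{n+1})
+\Delta_{n-2}^*(by_{n-2}+cy_{n-1}).
\end{equation}
If the $\Delta_n$ are real, this splits into equations for $y^+=\re y$ and
$y^-=\im y$. If also $D_n=0$ and $\Delta_n$ is a nonzero multiple of $r^n$, then for
$n\ge2$ these are recurrences with constant coefficients. Their characteristic
polynomials are
\begin{equation}\label{chi}
\chi_r^\pm(z)=(1-rz^2)\big(brz^2+(c\pm ar)z+b\big).
\end{equation}

{\bf Lemma 1}.
(a) If $0<\delta<4/5$, each of $\chi_1^\pm$ has four simple roots of modulus one.

(b) Each of $\chi_\rho^\pm$ has four simple roots, at most one of which satisfies
$|z|<|\rho|^{-1/2}$. For $\chi_\rho^+$ this small root is $z=1$. If
$\delta^2+5\delta\ne5$, a small root of $\chi_\rho^\pm$ satisfies $bz\pm a\ne0$.

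{\it Proof}. For $r=1$ the second factor is $b(z^2+z+1)$ or $bz^2-\delta z+b$. Since
$\delta<2b$ when $\delta<4/5$, part (a) follows.

For $r=\rho$ the first factor has two roots of modulus $|\rho|^{-1/2}$. The second
factor of $\chi_\rho^+$ is $b(1-z)(1-\rho z)$, and $a+b=1$. Three times the second
factor of $\chi_\rho^-$ is
\[
\rho(1-\rho)z^2-(1+4\rho+\rho^2)z+(1-\rho),
\]
whose roots have product $1/\rho$. For $\rho<0$ they are real and of opposite signs,
while the roots of the first factor are imaginary. For $\rho>0$ they are positive
and distinct, because $1+4\rho+\rho^2>2\sqrt\rho\,(1-\rho)$. Hence they differ from
$\pm\rho^{-1/2}$. Finally, at $z=a/b$ the second factor of $\chi_\rho^-$ equals
$(ac+b^2)/b=(5-5\delta-\delta^2)/(9b)$. \eop

\section{The Main Result}\label{main}

Fix $K>1$. Call $(f,\tilde f,\lambda)$ {\em admissible} if
$|f_n|,|\tilde f_n|,|\lambda|\le K$ and $|g_n|\ge1/K$ for $n=0,1$. Define
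\begin{equation}\label{kappa}
\kappa(\lambda)=\re\Big(\frac{\tilde f_0}{g_0}-\frac{\tilde f_1}{g_1}\Big).
\end{equation}

{\bf Theorem 1}. Let $\mu\ge\sqrt2$, $0<\delta<2$, $\delta\ne1$ and
$\delta^2+5\delta\ne5$. There are constants $\nu_0,C>0$ and $\gamma\in(0,1)$,
depending only on $\mu,\delta,k_0,K$, with the following property. For every
$0<\nu\le\nu_0$ there are an integer $N=N(\nu)$ with $k_N\asymp\nu^{-1/(1+h)}$ and,
for every admissible triple, a stationary solution $(u,w)$ of (\ref{system}), such
that:
\begin{enumerate}
\item For fixed $\nu$, the solution depends continuously on $(f,\tilde f,\lambda)$
in every $V_s$.

\item For all $n\ge0$,
\begin{equation}\label{upper}
|q_n|\le Ck_n^{-h},\qquad |w_n|\le Ck_n^{-h'} .
\end{equation}
For $0\le n\le N-3$,
\begin{equation}\label{lower}
|q_n|\ge C^{-1}k_n^{-h},\qquad
[w]_n\ge\big(C^{-1}|\kappa(\lambda)|-C\gamma^{N-n}\big)k_n^{-h'} .
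\end{equation}

\item Fix $f,\tilde f$ such that the triple is admissible for all small $\lambda$
and $\kappa(0)\neq0$. If $s<h'$, then
\[
\lim_{\lambda\to0}\ \sup_{0<\nu\le\nu_0}|u(\lambda)-u(0)|_s=0 .
\]
If $s\ge h'$, then $|u(\lambda)-u(0)|_s\to\infty$ as $\nu\to0$, for every
sufficiently small $\lambda\ne0$.
\end{enumerate}

{\it Proof}. We first construct $q$, then estimate $w$, and finally set
$u=q-\lambda w$. We seek $q$ in the form
\begin{equation}\label{phase}
q_n=-ie^{i\phi_n}v_n,\qquad g_n=-ie^{i\phi_n}G_n,\qquad
\phi_{n+2}=\phi_{n+1}+\phi_n,
\end{equation}
with $v_n$ and $G_n$ real. The stationary Sabra equation becomes
\begin{equation}\label{v}
\nu k_n^2v_n=-k_{n+1}v_{n+1}v_{n+2}+\delta k_nv_{n-1}v_{n+1}
-\rho k_{n-1}v_{n-1}v_{n-2}+G_n ,
\end{equation}
and
\begin{equation}\label{real}
\Delta_n=k_{n+1}v_nv_{n+1}v_{n+2},\qquad D_n=\nu k_n^2v_n^2 .
\end{equation}
We shall solve (\ref{v}) starting in the dissipation range and moving toward the
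forced shells. The following lemma controls the passage through the inertial range.

{\bf Lemma 2}. Let $\mu^4\ge4$ and $0<|\rho|<1$. Consider the recursion
\begin{equation}\label{rec}
X_{j+2}-X_{j+1}=\rho(X_{j+1}-X_j)+\eta_j\quad(j\ge0),\qquad
\eta_j=\frac{\rho}{\mu^4}\Big(\frac{X_j}{X_{j-1}}\Big)^2\eta_{j-3}\quad(j\ge3).
\end{equation}
There is a complex neighborhood $\mathcal U$ of the data
$(X_0,X_1,\eta_0,\eta_1,\eta_2)=(0,0,1,0,0)$ on which the orbit is defined for all
$j$ and satisfies, uniformly,
\begin{equation}\label{orbit}
|X_j|\asymp1\quad(j\ge2),\qquad |\eta_j|+|X_{j+1}-X_j|\le C\gamma^j .
\end{equation}

{\it Proof}. Take first the data $(0,0,1,0,0)$. Then $\eta_j=0$ unless $3$ divides
$j$. Put
\[
A_l=\sum_{m=0}^l\eta_{3m},\qquad B_l=\sum_{m=0}^l\rho^{3(l-m)}\eta_{3m},\qquad
R_l=\frac{A_l-\rho^2B_l}{A_l-\rho B_l}.
\]
Solving the linear equation in (\ref{rec}) gives
\begin{equation}\label{AB}
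(1-\rho)X_{3l+1+r}=A_l-\rho^rB_l\quad(r=1,2,3),\qquad
\eta_{3l+3}=\rho\mu^{-4}R_l^2\,\eta_{3l}.
\end{equation}
We claim that $0<|B_l|\le A_l$ for all $l$, that $\eta_{3l}$ decays geometrically,
and that $A_l$ has a positive limit.

If $\rho>0$, induction gives $\eta_{3l}>0$, $0<B_l\le A_l$ and $1\le R_l\le1+\rho$.
Hence $\eta_{3l+3}/\eta_{3l}\le\rho(1+\rho)^2/4<1$, and the claim follows.

Let $\rho=-\theta<0$. Then $\eta_{3l}$ and $B_l$ have the sign $(-1)^l$, and
$|\eta_{3l}|\le|B_l|$. Suppose that $l$ is even and $t=B_l/A_l\in(0,1]$, as is the
case for $l=0$. Then $R_l=(1-\theta^2t)/(1+\theta t)\in(0,1)$. Since
$\theta t/(1+\theta t)^2\le1/4$,
\[
\omega:=\frac{|\eta_{3l+3}|}{A_l}\le\frac{\theta tR_l^2}{4}\le\frac{1-\theta^2t}{16}.
\]
Now $A_{l+1}=A_l(1-\omega)$ and $|B_{l+1}|=A_l(\theta^3t+\omega)$. Therefore
\[
A_{l+1}-|B_{l+1}|\ge\tfrac78A_l(1-\theta^2t)>0,\qquad
A_{l+1}+\theta^2|B_{l+1}|\le A_l(1+\theta t),
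\]
and so $0<R_lR_{l+1}\le8/7$. Moreover,
\[
B_{l+2}=\theta^3|B_{l+1}|+\eta_{3l+6}\le A_{l+1}+\eta_{3l+6}=A_{l+2},
\]
which closes the induction. For even $l$ we have obtained
$|\eta_{3l+3}|\le\eta_{3l}/4$ and $\eta_{3l+6}\le(4/49)\eta_{3l}$. Thus every $A_l$
is at least $1-49/180$, and the claim is proved.

By (\ref{AB}), $X_j>0$ for $j\ge2$, and $X_j$ has a limit $X_*>0$.

Now perturb the data. Given $\sigma>0$, choose $j_0$ and then $\mathcal U$ so that
the following holds on $\mathcal U$. The $X_j$ with $2\le j\le j_0+3$ stay away from
zero, and $|X_j-X_*|,|\eta_j|\le\sigma$ for $j_0\le j\le j_0+3$. As long as
$|X_j/X_{j-1}|^2\le2$, the second equation in (\ref{rec}) gives
$|\eta_j|\le|\eta_{j-3}|/2$. The first then gives
$|X_{j+1}-X_j|\le C\sigma\gamma^{j-j_0}$, where
$\max(|\rho|,2^{-1/3})<\gamma<1$ and $C$ does not depend on $\sigma$ or $j_0$. Hence
$|X_j-X_*|\le C\sigma$. For small $\sigma$ this maintains the condition
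$|X_j/X_{j-1}|^2\le2$ for all later $j$. \eop

{\bf Proposition 1}. For every small $\nu$ there is an integer $N$ with
$\nu\asymp k_N^{-1-h}$ such that the following holds. For each
$M=(M_0,M_1)\in[K^{-1},K+K^2]^2$, Eq.~(\ref{v}) has a real solution $v(M)$ with
$|G_0|=M_0$, $|G_1|=M_1$ and $G_n=0$ for $n\ge2$. The signs of $G_0,G_1$ do not
depend on $M$. For fixed $\nu$ the family $v(M)$ is bounded in every $V_s$.
Furthermore,
\begin{equation}\label{vb}
|v_n|\le Ck_n^{-h},\quad |v_n(M)-v_n(M')|\le C|M-M'|k_n^{-h}\quad(n\ge0),\qquad
|v_n|\asymp k_n^{-h}\quad(n\le N).
\end{equation}
There is a number $\Delta$ with $|\Delta|\asymp1$ such that, for $0\le n\le N-2$,
\begin{equation}\label{Db}
|\Delta_n|\asymp|\rho|^n,\qquad
\Big|\frac{\Delta_n}{\Delta\rho^n}-1\Big|+\frac{D_n}{|\rho|^n}\le C\gamma^{N-n}.
\end{equation}

{\it Proof}. Put $x_m=v_{N+m}/(\nu k_{N+m})$ and $\beta=-\rho\mu^{-4}$. On the
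unforced shells, (\ref{v}) reads
\begin{equation}\label{x}
x_m=-\mu^4x_{m+1}x_{m+2}+\delta x_{m-1}x_{m+1}+\beta x_{m-1}x_{m-2}.
\end{equation}
This equation contains neither $\nu$ nor $N$. In order to use Cauchy's estimates we
allow complex solutions of (\ref{v}) and (\ref{x}) in this proof, keeping
(\ref{real}) as the definition of $\Delta_n$ and $D_n$.

{\it Step 1: the dissipation range}. Let $|x_3|,|x_4|\le r_0$, with $r_0$ small. The
right side of (\ref{x}), for $m\ge5$, is a contraction of the ball of radius $r_0$
in $\ell^\infty$. Its fixed point $(x_m)_{m\ge5}$ is analytic in $(x_3,x_4)$ and is
real for real data. With $t_m=\sup_{l\ge m}|x_l|$, Eq.~(\ref{x}) gives
\[
t_5\le|\beta x_3x_4|+Cr_0t_5,\qquad t_m\le Ct_{m-2}^2\quad(m\ge5).
\]
Thus $t_5\le C|x_3x_4|$, and $x_m$ decays faster than any geometric sequence,
uniformly in the data.

{\it Step 2: the transition}. Set
\[
x_3=\varepsilon^2e^{\tau_1},\qquad x_4=\varepsilon e^{\tau_2},\qquad
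\tau\in\mathbb C^2,\quad|\tau|\le2L .
\]
We shall choose $L$ first and then a small $\varepsilon>0$. Until then, the
constants in $O(\varepsilon^2)$ may depend on $L$. By Step 1,
$x_5,x_6=O(\varepsilon^3)$. Use
\[
\beta x_{m-1}x_{m-2}=x_m+\mu^4x_{m+1}x_{m+2}-\delta x_{m-1}x_{m+1}
\]
to determine $x_{m-2}$ for $m=4,3,2,1,0$ in turn. The first term on the right
dominates for $m=4,2,0$, and the last term dominates for $m=3,1$. Up to factors
$1+O(\varepsilon^2)$, the result is
\begin{equation}\label{chain}
x_2\simeq\frac{x_4}{\beta x_3},\qquad x_1\simeq-\frac{\delta x_4}{\beta},\qquad
x_0\simeq-\frac1{\delta\beta x_3},\qquad
x_{-1}\simeq-\frac{\delta x_4}{\beta^2x_3},\qquad x_{-2}\simeq\frac1{\delta^2x_4}.
\end{equation}
In particular $x_1$ has order $\varepsilon$, $x_0$ has order $\varepsilon^{-2}$, and
$x_2,x_{-1},x_{-2}$ have order $\varepsilon^{-1}$.

{\it Step 3: the inertial range}. Define
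\[
X_j=-\rho^{j-1}\Delta_{N-j}/D_N,\qquad \eta_j=\rho^jD_{N-j}/D_N .
\]
We have $\Delta_{N+m}=\nu^3k_{N+m}^4\mu^4x_mx_{m+1}x_{m+2}$ and
$D_{N+m}=\nu^3k_{N+m}^4x_m^2$. Hence (\ref{chain}) gives $\eta_0=1$ and
$X_0,X_1,\eta_1,\eta_2=O(\varepsilon^2)$. These data lie in $\mathcal U$ for small
$\varepsilon$.

Equation (\ref{v}) at shell $N-j$, multiplied by $v_{N-j}$, is the first equation in
(\ref{rec}). The identity $\Delta_{n+1}/\Delta_n=\mu v_{n+3}/v_n$ gives
\begin{equation}\label{ratio}
v_{N-j}=\frac\mu\rho\,\frac{X_j}{X_{j-1}}\,v_{N-j+3}\qquad(j\ge3),
\end{equation}
and its square gives the second equation in (\ref{rec}). By Lemma 2 the backward
recursion never meets a zero. It determines $v_n$ down to $n=0$, and (\ref{v}) holds
with $G_n=0$ for every $n\ge2$.

{\it Step 4: matching the force}. The equations at shells $0$ and $1$ define $G_0$
and $G_1$:
\begin{equation}\label{G}
G_0v_0=\Delta_0+D_0,\qquad G_1v_1=\Delta_1-\delta\Delta_0+D_1 .
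\end{equation}
By (\ref{orbit}), $D_0/\Delta_0$, $D_1/\Delta_0$ and $\Delta_1/\Delta_0-\rho$ are
$O(\gamma^N)$. Since $\rho-\delta=-1$,
\[
G_0=k_1v_1v_2\big(1+O(\gamma^N)\big),\qquad
G_1=-k_1v_0v_2\big(1+O(\gamma^N)\big).
\]
Take $N=3J+2$. For $r=0,1,2$ let $Q_r$ be the product of $X_j/X_{j-1}$ over all
$j\ge3$ with $j\equiv r\pmod 3$. These products converge uniformly on $\mathcal U$
to analytic functions without zeros, which are positive at $(0,0,1,0,0)$. By
(\ref{ratio}),
\[
v_{2-r}=(\mu/\rho)^J\,v_{N-r}\,Q_r\big(1+O(\gamma^N)\big).
\]
Put $\Lambda=\varepsilon^{-3}\nu^2k_N^2(\mu/\rho)^{2J}$. Inserting (\ref{chain}), we
obtain
\begin{equation}\label{Gt}
G_0=\Lambda\Gamma_0\exp\big(\tau_2-2\tau_1+e_0(\tau)\big),\qquad
G_1=\Lambda\Gamma_1\exp\big(-\tau_1-\tau_2+e_1(\tau)\big).
\end{equation}
Here $\Gamma_0,\Gamma_1$ are nonzero real constants that depend only on
$\mu,\delta,k_0$. The functions $e_0,e_1$ are analytic, real for real $\tau$, and of
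size $O(\varepsilon^2)+O(\gamma^N)$ on $|\tau|\le2L$.

Raising $J$ by one multiplies $\Lambda$ by $\mu^8/\rho^2$. Given $\varepsilon$ and a
small $\nu$, choose $J$ so that $1\le\Lambda<\mu^8/\rho^2$. Then $J\to\infty$ as
$\nu\to0$. The conditions $|G_n|=M_n$ become
\[
\begin{pmatrix}-2&1\\-1&-1\end{pmatrix}\tau+e(\tau)=
\begin{pmatrix}\log(M_0/\Lambda|\Gamma_0|)\\ \log(M_1/\Lambda|\Gamma_1|)\end{pmatrix}.
\]
The matrix is invertible, and the right side lies in a bounded set that is
independent of $L$, $\varepsilon$ and $\nu$. Choose $L$ so that the solution with
$e=0$ always satisfies $|\tau|\le L/2$. Then choose $\varepsilon$, and after it
$\nu_0$, so small that $e$ and its derivative are small on $|\tau|\le L$. Cauchy's
estimate makes this possible. The contraction principle gives a real solution
$\tau(M)$ in this ball, Lipschitz in $M$ uniformly in $\nu$.

{\it Step 5: the bounds}. The number $\varepsilon$ is now fixed. Since
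$|\rho/\mu|=\mu^{-3h}$, the choice of $J$ gives $\nu k_N\asymp k_N^{-h}$. Equations
(\ref{chain}), (\ref{ratio}) and (\ref{orbit}) then give $|v_n|\asymp k_n^{-h}$ for
$n\le N$. For $n>N$ we have $|v_n|=\nu k_n|x_{n-N}|$. Hence Steps 1 and 2 give
$|v_n|\le Ck_n^{-h}$ and boundedness in every $V_s$.

These upper bounds hold on the complex ball $|\tau|\le2L$, so Cauchy's estimate
gives the Lipschitz bound in (\ref{vb}). Finally,
$D_N\asymp k_N^{1-3h}\asymp|\rho|^N$. Thus (\ref{Db}) follows from (\ref{orbit}),
with $\Delta=-\rho^{1-N}D_N\lim_jX_j$. \eop

Apply Proposition 1 with $M_n=|g_n|$. Define $q$ by (\ref{phase}), with
$e^{i\phi_n}=ig_n/G_n$ for $n=0,1$. Then $q$ is a stationary solution of
(\ref{sabra}) with force $g$. It satisfies the bounds stated in Part 2, and for
fixed $\nu$ it is continuous in $g$ in every $V_s$.

By (\ref{basic}) and the Lax--Milgram lemma on the real Hilbert space $V$, the
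equation
\begin{equation}\label{w}
\nu k_n^2w_n=\frac i3\Phi_n(q,w)+\tilde f_n
\end{equation}
has a unique solution $w\in V$. It depends continuously on $q\in V$ and $\tilde f$,
and
\begin{equation}\label{energy}
\nu|w|_1^2=\re(\tilde f,w).
\end{equation}
Equations (\ref{w}) and (\ref{basic}) extend the continuity to every $V_s$. By
linearity, $u=q-\lambda w$ solves the first equation of (\ref{system}). This proves
Part 1. Part 2 is completed by the next proposition.

{\bf Proposition 2}. The solution of (\ref{w}) satisfies the bounds on $w$ in
(\ref{upper}) and (\ref{lower}).

{\it Proof}. We use the standard splitting for summably perturbed recurrences, as in
the discrete Levinson theorem \cite{BL}, and derive the estimates we need. For
$n\le N$ put $Y_n=|\rho|^{n/2}y_n$, so that
\begin{equation}\label{wY}
|w_n|\asymp k_n^{-h'}|Y_n| .
\end{equation}
Regard $\Y_n=(Y_n,\dots,Y_{n+3})$ as a vector in $\mathbb R^8$. By (\ref{Db}),
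Eq.~(\ref{y}) at shell $n+2$ takes the form
\begin{equation}\label{T}
\Y_{n+1}=(T+E_n)\Y_n,\qquad \|E_n\|\le C\gamma^{N-n},\qquad
\|(T+E_n)^{-1}\|\le C\qquad(0\le n\le N-4).
\end{equation}
The constant matrix $T$ has two blocks. Their eigenvalues are $|\rho|^{1/2}z$, where
$z$ runs over the roots of $\chi_\rho^\pm$. By Lemma 1, $T$ is diagonalizable. Write
$\Y=\Y^s+\Y^c+\Y^u$ for the components belonging to eigenvalues of modulus less
than, equal to, and greater than one.

{\it Upper bound}. We need one condition at each end of the inertial range. For
$N-3\le n\le N$ we have $D_n\asymp|\rho|^n$, and so
$\nu k_n^2|w_n|^2=D_n|y_n|^2\asymp|Y_n|^2$. Hence (\ref{energy}) gives
\begin{equation}\label{end}
|\Y_{N-3}|^2\le C\nu|w|_1^2\le C|\Y_0| .
\end{equation}
At the forced end, (\ref{y}) gives $F_0=D_0y_0+\Delta_0(ay_1^*+by_2)$, with
$|F_0|\le C$. On a mode $y_n^\pm=z^n$, the last bracket equals $z(bz\pm a)$. By
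Lemma 1 this is nonzero for the stable mode of each block. Therefore
\begin{equation}\label{start}
|\Y_0^s|\le C\big(1+|\Y_0^c|+|\Y_0^u|+\gamma^N|\Y_0|\big).
\end{equation}
Let $3\le\ell\le N$ and $S=\max_{0\le n\le N-\ell}|\Y_n|$. Apply variation of
constants to (\ref{T}), forward for $\Y^s$ and backward for $\Y^c$ and $\Y^u$. For
$n\le N-\ell$ this gives
\[
|\Y_n^s|\le C|\Y_0^s|+C\gamma^\ell S,\qquad
|\Y_n^c|+|\Y_n^u|\le C|\Y_{N-\ell}|+C\gamma^\ell S,
\]
with $C$ independent of $\ell$. Together with (\ref{start}), we get
\[
S\le C(1+|\Y_{N-\ell}|)+C\gamma^\ell S .
\]
Fix $\ell$ so that $C\gamma^\ell\le1/2$, and decrease $\nu_0$ so that $N\ge\ell$. By
(\ref{T}) and (\ref{end}), $|\Y_{N-\ell}|\le C|\Y_{N-3}|\le CS^{1/2}$. Hence
$S\le C$, and then $|\Y_n|\le C$ for all $n\le N-3$.

This proves (\ref{upper}) for $n\le N$. For $n>N$, (\ref{end}) gives
\[
|w_n|^2\le C\nu^{-1}k_n^{-2}\le Ck_N^{1+h}k_n^{-2}\le Ck_n^{-2h'} .
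\]

{\it Lower bound}. Since $\Y_n$ is bounded, variation of constants now gives
\begin{equation}\label{center}
|\Y_n^c-T^n\Y_0^c|\le C\gamma^{N-n},\qquad |\Y_0^u|\le C\gamma^N .
\end{equation}
We compute $\re(F_0+F_1)$ in two ways. First, $F_n=G_nv_n\tilde f_n/g_n$, so
(\ref{G}) and (\ref{Db}) give
\[
\re(F_0+F_1)=\Delta\,\kappa(\lambda)+O(\gamma^N).
\]
Second, (\ref{y}) at shells $0$ and $1$ gives
$\re(F_0+F_1)=\Delta\,\mathcal L(\Y_0)+O(\gamma^N)$, where
\begin{equation}\label{L}
\mathcal L=ay_1^++by_2^++\rho(ay_2^++by_3^+)-ay_0^++cy_2^+ .
\end{equation}
This functional involves only $y^+$, whose stable mode is the constant sequence. On
that sequence it equals $1+\rho-\delta=0$. Thus $\mathcal L(\Y_0^s)=0$, and
(\ref{center}) yields
\[
|\kappa(\lambda)|\le C|\Y_0^c|+C\gamma^N .
\]
On the center subspace the powers of $T$ and of $T^{-1}$ are bounded. Using
(\ref{center}) again, we find
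$|\Y_n|\ge C^{-1}|\kappa(\lambda)|-C\gamma^{N-n}$. By (\ref{wY}), this is
(\ref{lower}). \eop

It remains to prove Part 3. We have
\[
u(\lambda)-u(0)=q(\lambda)-q(0)-\lambda w(\lambda).
\]
The number $e^{i\phi_n}$ is a product of at most $2^n$ factors, each equal to
$e^{i\phi_0}$ or $e^{i\phi_1}$. Hence (\ref{vb}) gives
\[
|q_n(\lambda)-q_n(0)|\le Ck_n^{-h}\min(1,2^n|\lambda|).
\]
By dominated convergence, $q(\lambda)\to q(0)$ in $V_s$ for $s<h$, uniformly in
$\nu$. For $s<h'$, (\ref{upper}) bounds $|w|_s$ uniformly, which proves the first
assertion.

For small $\lambda$ we have $\kappa(\lambda)\ne0$. Then (\ref{lower}) shows that
$|w|_{h'}^2$ grows at least linearly in $N$, while $|q(\lambda)-q(0)|_{h'}$ stays
bounded. This proves the second assertion for $s=h'$, and hence for all
$s\ge h'$. \eop

\subsection{Consequences for Structure Functions}

The solutions of Theorem 1 are stationary, so their time averages do not depend on
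the averaging time, finite or infinite. We say that a structure function has the
exponent $\zeta$ if it is $\asymp k_n^{-\zeta}$ for $n_0\le n\le N-n_0$, with $n_0$
and the constants independent of $\nu$.

{\bf Corollary}. Let $f_0f_1\ne0$ and
$\re(\tilde f_0/f_0)\ne\re(\tilde f_1/f_1)$. For $K$ large, all small $\lambda$ and
all $p>0$, the solutions of Theorem 1 have the exponents
\[
\zeta_p(\lambda)=\xi_p(\lambda)=\frac{p(2-\alpha)}6\quad(\lambda\ne0),\qquad
\xi_p(0)=\frac{p(2-\alpha)}6,\qquad \zeta_p(0)=\frac{p(1+\alpha)}3 .
\]
For $\lambda\neq0$, the field $u$ crosses over from $k_n^{-h}$ to
$|\lambda|k_n^{-h'}$ at $k_n\asymp|\lambda|^{-2/\alpha}$.

{\it Proof}. By Part 2, $[q]_n\asymp k_n^{-h}$ and $[w]_n\asymp k_n^{-h'}$ for
$n\le N-n_0$. Now use $u=q-\lambda w$ and $h-h'=\alpha/2$. If
$|\lambda|k_n^{\alpha/2}$ is below a small constant, then $[u]_n\asymp k_n^{-h}$. If
it is above a large constant, then $[u]_n\asymp|\lambda|k_n^{-h'}$. \eop

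At $\mu=2$, $\delta=1/2$ the exponent $\zeta_p$ jumps from $p/6$ to $2p/3$. At
$\mu=2$, $\delta=5/4$ it jumps from $0$ to $p$, with a crossover at
$k_n\asymp1/|\lambda|$. A slope fitted on a fixed set of shells can thus be
continuous in $\lambda$ while the exponent is not. The limits $\lambda\to0$ and
$\nu\to0$ do not commute.

The forces can be taken to be independent realizations of one random force. Give
$f_n$ and $\tilde f_n$ the same fixed positive modulus, for $n=0,1$, and let the
four phases be independent and uniform. For $|\lambda|\le1/2$ all the triples are
admissible with one $K$. For each such $\lambda$, the function $\kappa(\lambda)$ is
real-analytic in the phases and not identically zero, so it is almost surely
nonzero. The exponents above therefore hold for almost every realization.

They also hold if the average in (\ref{SF}) includes the ensemble of forces. Indeed,
the upper bounds are uniform, and the lower bounds are uniform on an event
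$\{|\kappa(\lambda)|\ge\kappa_0>0\}$ of positive probability. By Part 1, the joint
law of the forces and the solution is continuous in $\lambda$. Continuity of the
stationary statistics at each viscosity is therefore also insufficient to carry the
exponents to $\lambda=0$.

\section{When Do the Nonlinear and the Linear Models Share Their Exponents?}
\label{when}

In Proposition 2 the rough part of $w$ is detected by
$\re(F_0+F_1)=\re(\tilde f,q)$. For the one force $\tilde f=g$ this quantity is the
energy input of $q$, which tends to zero. The nonlinear field thus misses a
component that a generic force excites. That correlations between a field and its
own forcing can separate active from passive scaling was emphasized by Celani
{\it et al.}\ \cite{CCMV}. For stationary solutions this mechanism gives a
criterion.

{\bf Theorem 2}. Let $\mu>1$, $0<\delta<4/5$ and $\lambda\in\mathbb R$. Let
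$f,\tilde f$ be nonzero constant forces on the shells $0,1$. Suppose that $(u,w)$ is
the shell-by-shell limit, along a sequence $\nu\to0$, of stationary solutions of
(\ref{system}) in $V\times V$. Let $\Pi=\re(g,q)\ge0$ be the limiting energy flux of
$q$.
\begin{enumerate}
\item If $\Pi>0$, then $[u]_n\asymp[w]_n\asymp k_n^{-1/3}$ for large $n$.
\item Suppose that $\Pi=0$, that the $\Delta_n$ do not all vanish, and that
$\re(\tilde f,q)\ne0$. Then $|q_n|\asymp k_n^{-h}$ and $[w]_n\ge C^{-1}k_n^{-h'}$.
\end{enumerate}
In particular, under the two nondegeneracy conditions in Part 2, the nonlinear and
the linear field at $\lambda=0$ have the same exponents if and only if $\Pi>0$.

{\it Proof}. For $\nu>0$, the stationary equation improves a bound
$|q_n|\le Ck_n^{-s}$ to $|q_n|\le C'k_n^{-2s-1}$. Hence $q_n$ and $\Delta_n$ decay
faster than any geometric sequence. By (\ref{Delta}), $I_n=\im\Delta_n$ satisfies
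$I_n=\delta I_{n-1}+\rho I_{n-2}$ for $n\ge2$. Since $\rho\ne0$, only the zero
solution decays that fast. So the $\Delta_n$ are real, and they remain real in the
limit.

In the limit, (\ref{Delta}) gives $\Delta_n=A+B\rho^n$ for $n\ge0$. The sum of the
equations at shells $0$ and $1$ gives $\Pi=(1-\rho)A$. In both cases of the theorem
$(A,B)\ne(0,0)$, so no two consecutive $\Delta_n$ vanish. Hence $q_n\ne0$ for
$n\ge1$.

Let $\Pi>0$. For large $n$,
\[
\mu|q_{n+3}/q_n|=|\Delta_{n+1}/\Delta_n|=1+O(|\rho|^n),
\]
and therefore $|q_n|\asymp k_n^{-1/3}$. By (\ref{y}), the vector
$(y_n,\dots,y_{n+3})$ is advanced by a matrix $T_1+O(|\rho|^n)$, where the two blocks
of $T_1$ have the characteristic roots of $\chi_1^\pm$. By Lemma 1(a), $T_1$ is an
isometry in a suitable norm. That norm changes by a factor $1+O(|\rho|^n)$ at each
step. Hence $[w]_n\asymp k_n^{-1/3}$, unless $w_n=0$ for all large $n$.

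In the latter case, note that the equation at shell $n\ge2$ contains $w_{n-2}$ with
the nonzero coefficient $ibk_{n-1}q_{n-1}$. Descending induction gives $w=0$, and so
$\tilde f=0$, a contradiction. The same argument applies to $u$, which solves the
same linear equation with the force $f$.

Let $\Pi=0$. Then $\Delta_n=B\rho^n$ with $B\ne0$, so no $q_n$ vanishes and
$|q_n|\asymp k_n^{-h}$. The sequence $y^+$ is a linear combination of the four modes
$z^n$ with $\chi_\rho^+(z)=0$. It is not constant, because otherwise (\ref{L}) would
give $\re(\tilde f,q)=B\mathcal L=0$. By Lemma 1(b) it contains a mode with
$|z|\ge|\rho|^{-1/2}$. Hence $[y]_n\ge C^{-1}|\rho|^{-n/2}$, which gives the bound
on $w$. \eop

Theorem 1 supplies limits of the second kind. For static solutions that carry an
energy flux we refer to the numerical studies \cite{BLLP,SKL}; their existence for a
prescribed force is not proved here. Whether a nonzero mean energy flux forces
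$\zeta_p=\xi_p$ for chaotic solutions remains open. By Theorem 1, a proof would need
more than the symmetry of (\ref{system}) and continuity in $\lambda$.

\begin{thebibliography}{99}
\bibitem{bif03} L. Biferale, Annu. Rev. Fluid Mech. {\bf 35}, 441 (2003).
\bibitem{sabra} V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and
D. Vandembroucq, Phys. Rev. E {\bf 58}, 1811 (1998).
\bibitem{ABBPT} L. Angheluta, R. Benzi, L. Biferale, I. Procaccia and F. Toschi,
Phys. Rev. Lett. {\bf 97}, 160601 (2006).
\bibitem{BFT} H. Bessaih, F. Flandoli and E. S. Titi, {\it Stochastic attractors for
shell phenomenological models of turbulence}, arXiv:0910.4701.
\bibitem{BF} H. Bessaih and B. Ferrario, {\it Statistical properties of stochastic
2D Navier--Stokes equations from linear models}, arXiv:1206.4140.
\bibitem{BLPT} R. Benzi, B. Levant, I. Procaccia and E. S. Titi, {\it Statistical
properties of nonlinear shell models of turbulence from linear advection models:
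rigorous results}, arXiv:nlin/0612033.
\bibitem{BLLP} L. Biferale, A. Lambert, R. Lima and G. Paladin, Physica D {\bf 80},
105 (1995).
\bibitem{KLWB} L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Phys. Fluids {\bf 7},
617 (1995).
\bibitem{SKL} N. Sch\"orghofer, L. Kadanoff and D. Lohse, {\it How the viscous
subrange determines inertial range properties in turbulence shell models},
arXiv:chao-dyn/9502014.
\bibitem{KOJ} J. Kockelkoren, F. Okkels and M. H. Jensen, {\it Fixed points,
stability and intermittency in a shell model for advection of passive scalars},
arXiv:chao-dyn/9911028.
\bibitem{BL} Z. Benzaid and D. A. Lutz, Stud. Appl. Math. {\bf 77}, 195 (1987).
\bibitem{CCMV} A. Celani, M. Cencini, A. Mazzino and M. Vergassola, New J. Phys.
{\bf 6}, 72 (2004).
\end{thebibliography}
\end{document}
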